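\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\FVS}{\textsc{FVS}}
\newcommand{\fvs}{{\sf fvs}}
\newcommand{\md}{\text{-}{\sf mod}}
\newcommand{\lost}{{\sf lost}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gtl}{\mathcal{G}_{t,\ell}}
\renewenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\title{Which modulators give polynomial kernels for Feedback Vertex Set beyond minor-closed classes?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Kernels for Feedback Vertex Set beyond minor-closed classes}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A central goal of structural kernelization is to determine the graph classes $\cC$ for which a problem has a polynomial kernel parameterized by the size of a modulator to $\cC$. For \textsc{Feedback Vertex Set}, Bougeret and Sau asked about graphs of bounded treedepth, and the work that followed led to a dichotomy for minor-closed classes, due to Dekker and Jansen.

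We prove a dichotomy for all subgraph-closed classes and all diamond-free hereditary classes that are closed under disjoint union. Assuming $\text{NP}\not\subseteq\text{coNP}/\text{poly}$, a polynomial kernel exists if and only if the minimal blocking sets of the class have bounded size, and this holds if and only if the class excludes a biclique subgraph and long induced chains of cycles. The kernel itself needs only these two exclusions. It therefore applies to classes of unbounded treewidth, such as the $K_{t,t}$-subgraph-free graphs of bounded induced cycle packing number.
\end{abstract}

\section{Introduction}

\noindent\textbf{Motivation}. A \emph{modulator} of a graph $G$ to a class $\cC$ is a set $X$ with $G-X\in\cC$. A kernel of size polynomial in $|X|$ guarantees that an instance can be shrunk even when its optimum is huge, and the guarantee gets stronger as $\cC$ grows. Following the kernel of Jansen and Bodlaender~\cite{JB} for \textsc{Vertex Cover} with a modulator to forests, Bougeret and Sau~\cite{BS} obtained one for modulators to bounded treedepth. They asked whether \textsc{Feedback Vertex Set} (\FVS) behaves in the same way. The picture has since developed as follows, with all lower bounds assuming $\text{NP}\not\subseteq\text{coNP}/\text{poly}$.
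\begin{itemize}
\item[$\bullet$] Jansen and Pieterse~\cite{JP} answered the question positively, for \FVS\ and for hitting any finite set of connected minors.
\item[$\bullet$] For minor-closed $\cC$, \textsc{Vertex Cover} has a polynomial kernel exactly when $\cC$ has bounded bridge-depth~\cite{BJS}.
\item[$\bullet$] For minor-closed $\cC$, Dekker and Jansen~\cite{DJ} showed that \FVS\ has a polynomial kernel exactly when $\cC$ has bounded elimination distance to a forest. Bougeret, Brandwein and Sau~\cite{BBS} extended this to many other minor-hitting problems.
\item[$\bullet$] These dichotomies can be expressed through the size of minimal \emph{blocking sets}, and large blocking sets also give lower bounds for classes that are not minor-closed~\cite{HKP,GGH}.
\end{itemize}
Thus the exact answers for \FVS\ stop at minor-closed classes. To our knowledge, no classification was known outside this setting, and no kernel was known for any class $\cC$ of unbounded treewidth.

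\medskip
\noindent\textbf{Our results}. An \emph{$\ell$-chain} is, informally, an induced path with $\ell$ cycles attached to it one after another, with no further edges between them (Definition~\ref{def:chain}). Let $\Gtl$ be the class of graphs with no $K_{t,t}$ subgraph and no $\ell$-chain.

In Section~\ref{sec:pos} we prove that, for all $t$ and $\ell$, \FVS\ has a deterministic polynomial kernel parameterized by the size of a given modulator to $\Gtl$ (Theorem~\ref{thm:kernel}). Each of the following classes is contained in some $\Gtl$.
\begin{itemize}
\item[$\bullet$] Graphs of bounded elimination distance to a forest, the case of~\cite{DJ}. Indeed, they have bounded treewidth, and deleting a vertex from a chain leaves a chain of about half the length.
\item[$\bullet$] Forests with any number of triangles, each attached by one edge. These graphs have unbounded elimination distance to a forest and contain no $3$-chain.
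\item[$\bullet$] Graphs with no $K_{t,t}$ subgraph and no $r$ disjoint, pairwise non-adjacent cycles. They contain no $2r$-chain, and they have unbounded treewidth already for $t=3$ and $r=2$~\cite{Bon}.
\end{itemize}

In Section~\ref{sec:neg} we show that this kernel is best possible in a wide setting (Theorem~\ref{thm:main}). Let $\cC$ be closed under disjoint union, and suppose that it is closed under subgraphs, or closed under induced minors, or hereditary and diamond-free (for instance, triangle-free). Then \FVS\ has a polynomial kernel for modulators to $\cC$ if and only if $\cC$ has bounded minimal blocking sets, if and only if $\cC\subseteq\Gtl$ for some $t,\ell$. Among hereditary classes closed under disjoint union, only classes containing arbitrarily long chains of diamonds remain unclassified.

The kernels of~\cite{BS,JP,DJ,BBS} recurse along an elimination process of bounded depth, which graphs in $\Gtl$ do not have. We work instead with a minimum solution of $G-X$. We show that a vertex of this solution with many neighbors along many disjoint paths of the remaining forest belongs to every nearly optimal solution, and so can be removed. Once these vertices are gone, either the optimum is small or we find a removable piece. The final marking argument follows~\cite{BS,JP,DJ}, and chains are an induced counterpart of the necklaces of~\cite{BJS,DJ}. Lemma~\ref{lem:sep} uses the idea of Bonamy et al.~\cite{Bon} of reducing a count by a constant factor with few deletions. Lemma~\ref{lem:split} adapts the path argument of Gy\'arf\'as~\cite{Gy}.

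\section{Preliminaries}

\textbf{Graphs}. Graphs are finite and simple, and we identify a vertex set with the subgraph it induces. Two disjoint sets are \emph{adjacent} if an edge joins them, and \emph{anticomplete} otherwise. A \emph{fan} from $v$ to $A$ is a set of paths from $v$ to $A\setminus\{v\}$ that pairwise share only $v$. The \emph{diamond} is $K_4$ minus an edge, and a \emph{ladder} is a $2\times n$ grid. A class is \emph{hereditary} if it is closed under induced subgraphs. Classes are nonempty, and logarithms are binary.

\begin{definition}\label{def:chain}
The \emph{span} of a set $E$ on a path $P$ is the shortest subpath of $P$ containing all neighbors of $E$ on $P$. An \emph{$\ell$-chain} consists of an induced path $P$ and pairwise anticomplete connected sets $E_1,\dots,E_\ell$ disjoint from $P$, such that each $E_i$ is joined to $P$ by at least two edges and the spans of the sets $E_i$ on $P$ are pairwise disjoint.
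\end{definition}

A \emph{solution} of a graph $R$ is a set $D$ such that $R-D$ is a forest, and $\fvs(R)$ is the minimum size of a solution. The \emph{slack} of $D$ is $|D|-\fvs(R)$. Deleting a set $W$ does not enlarge the largest induced forest. Hence the slack of $D\setminus W$ in $R-W$ exceeds that of $D$ by at most $|W\setminus D|$.

\begin{definition}
A solution $D$ of $R$ \emph{separates} a multiset $Y$ of vertices if each component of $R-D$ contains at most one element of $Y$, counted with multiplicity. We call $Y$ a \emph{blocking set} if no minimum solution separates it. It is \emph{minimal} if no proper sub-multiset is blocking.
\end{definition}
Taking a vertex twice forces it into $D$. So this is the notion used in~\cite{DJ}, which is called an extended blocking set in~\cite{GGH}.

\medskip
\noindent\textbf{Parameterized complexity}. We use the terminology of~\cite{book}. An instance of $\FVS/\cC\md$ is a triple $(G,X,b)$ with $G-X\in\cC$. The question is whether $\fvs(G)\le b$, and the parameter is $|X|$. A \emph{polynomial kernel} computes in polynomial time an equivalent instance of size $|X|^{\cO(1)}$. A \emph{compression} may output an instance of any problem.

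\medskip
\noindent\textbf{Some tools}. We use the following known results.
\begin{itemize}
\item[(T1)] The $n$-vertex graphs excluding a fixed minor have $\cO(n)$ edges~\cite{Mader}.
\item[(T2)] For every $t$ and every graph $H$, the graphs with no $K_{t,t}$ subgraph and no induced subdivision of $H$ have bounded average degree~\cite{KO}.
\item[(T3)] Consider a family of nonempty vertex sets of a forest, each inducing at most $q$ components. If at most $N$ of them are pairwise disjoint, then $2q^2N$ vertices suffice to meet them all~\cite{Alon}. For $q=1$ it is classical that $N$ vertices suffice, and a smallest such set can be found greedily.
\item[(T4)] For all $t$ and $w$, every graph of sufficiently large treewidth has $w$ vertices pairwise joined by $w$ internally disjoint paths, or contains as an induced subgraph $K_t$, $K_{t,t}$, a subdivided $t\times t$ wall, or the line graph of such a subdivision~\cite{AACHS}.
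\item[(T5)] Given $S\subseteq V(R)$, a smallest vertex set meeting every cycle that meets $S$ can be $8$-approximated in polynomial time~\cite{ENZ}.
\item[(T6)] \FVS\ has a polynomial kernel parameterized by $b$~\cite{Tho}.
\item[(T7)] For $q\ge2$ and $\varepsilon>0$, \textsc{Hitting Set} on $q$-uniform hypergraphs with $n$ vertices has no compression of size $\cO(n^{q-\varepsilon})$, unless $\text{NP}\subseteq\text{coNP}/\text{poly}$~\cite{DM}.
\end{itemize}

\section{A polynomial kernel for $\FVS/\Gtl\md$}\label{sec:pos}

Fix $t,\ell\ge2$. Throughout this section $R$ denotes a graph of the hereditary class $\Gtl$. All constants may depend on $t$ and $\ell$, and the value of $C$ changes from one statement to the next. When $D$ is a solution of $R$ we write $T=R-D$, and a \emph{$T$-path} is a path of the forest $T$.

\subsection{Sparsity of graphs without long chains}

A long subdivided ladder contains an $\ell$-chain. Take one rail as $P$, and form each $E_i$ from two consecutive rungs and the part of the other rail between them, skipping a rung between successive sets. A similar choice works in its line graph. Hence $R$ contains no large subdivided ladder, subdivided wall, or line graph of a subdivided wall as an induced subgraph. By (T2), $R$ has bounded degeneracy. We fix an orientation of $R$ with out-degrees at most a constant $\delta$.

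\begin{lemma}\label{lem:minor}
Let $\cE$ and $\cW$ each be a family of pairwise anticomplete connected sets of $R$, with $\bigcup\cE$ and $\bigcup\cW$ disjoint.
\begin{itemize}
\item[(a)] Suppose that each member of $\cW$ is adjacent to exactly two members of $\cE$. Then the multigraph with vertex set $\cE$ and edge set $\cW$ does not contain a path of $3\ell$ double edges as a minor.
\item[(b)] Suppose that each member of $\cW$ is adjacent to at most $q$ members of $\cE$. Then $\cO(q|\cE|)$ pairs of members of $\cE$ are adjacent to a common member of $\cW$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Such a minor yields pairwise anticomplete connected sets $A_0,\dots,A_{3\ell}$ and, for each $j$, two further members $S_j,S'_j$ of $\cW$ adjacent to $A_{j-1}$, to $A_j$, and to no other $A_i$. Let $P$ be a shortest path among those that traverse $A_0,S_1,A_1,\dots,A_{3\ell}$ in this order without going back. It is induced. For $j=1,4,\dots,3\ell-2$, let $E_j$ be the component of $(A_{j-1}\cup S'_j\cup A_j)\setminus P$ containing $S'_j$. It has a neighbor in $P\cap A_{j-1}$ and one in $P\cap A_j$. Its span lies in $S_{j-1}\cup A_{j-1}\cup S_j\cup A_j\cup S_{j+1}$, where $S_0=\emptyset$. This is an $\ell$-chain, a contradiction.

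(b) We may assume $q\ge2$. Fix a witness in $\cW$ for each pair, and keep each member of $\cE$ independently with probability $1/q$. With probability at least $1/(4q^2)$, the kept members adjacent to the witness of a given pair are exactly that pair. By (a) and (T1), the expected number of pairs for which this happens is $\cO(|\cE|/q)$.
\end{proof}

The next lemma untangles the neighborhoods of many sets along induced paths. It is essential later that the loss is only polylogarithmic.

\begin{lemma}\label{lem:sep}
For every $\beta$ there is $C$ such that the following holds. Let $\cE$ be a family of $M$ pairwise anticomplete connected sets. Let $F$ be a union of pairwise anticomplete induced paths, disjoint from $\bigcup\cE$. Suppose that at most $\sigma M$ edges join $\bigcup\cE$ to $F$, where $\sigma\ge4$, and that at most $\beta$ edges are oriented from each member of $\cE$ to $F$. Then there are $\cA\subseteq\cE$ and $W\subseteq F$ such that
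\begin{itemize}
\item[$\bullet$] $|\cA|\ge M/(\log\sigma)^C$,
\item[$\bullet$] $|W|\le C|\cA|$, and at most $C|\cA|$ edges join $W$ to $\bigcup\cA$, and
\item[$\bullet$] each component of $F-W$ is adjacent to at most one member of $\cA$.
\end{itemize}
\end{lemma}
\begin{proof}
Call the members of $\cE$ \emph{labels}. A vertex $v\in F$ \emph{carries} a label $E$ if an edge is oriented from $v$ to $E$. It is \emph{special} for $E$ if an edge is oriented from $E$ to $v$. The vertices that are special for some label carry at most $\beta\delta^2M$ pairs of labels in total. The other vertices form two independent sets and are each adjacent to at most $\delta$ labels, so they carry $\cO(M)$ pairs by Lemma~\ref{lem:minor}(b). We can therefore keep $\Omega(M)$ labels so that each vertex carries at most one of them.

\medskip\noindent\emph{Links.} Given a set $\cE'$ of kept labels, a \emph{link} is a subpath of $F$ whose ends carry two distinct labels of $\cE'$ and whose inner vertices carry no label of $\cE'$. Links are edge-disjoint, and there are at most $\sigma M$ of them. Along a path of $F$, links at least three positions apart are anticomplete. A link is \emph{clean} if none of its vertices is special for a label of $\cE'$. A clean link is adjacent to exactly two labels of $\cE'$, and it remains a clean link when other labels are discarded. A pair of labels is \emph{thick} if it has at least $30\ell$ clean links.

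There is no path of $3\ell$ thick pairs. Otherwise we could greedily choose two clean links for each pair, all pairwise anticomplete, contradicting Lemma~\ref{lem:minor}(a). Moreover,
\begin{equation}\label{eq:thin}
\text{all but $\cO(|\cE'|)$ links belong to thick pairs.}
\end{equation}
Indeed, at most $2\beta|\cE'|$ links are not clean. The clean links split into three pairwise anticomplete families, so they belong to $\cO(|\cE'|)$ pairs by Lemma~\ref{lem:minor}(b).

\medskip\noindent\emph{Rounds.} Let $\lambda=\lceil2\log\sigma\rceil$. At the start of round $i$, the set $\cE'$ is partitioned into $n_i$ \emph{groups} of size $2^i$. Each group is connected by thick pairs, and each of its labels starts a path of $i$ thick pairs inside the group. Round $0$ starts with all kept labels as singletons. A link is \emph{crossing} if its labels lie in different groups, and $\nu$ denotes the number of crossing links.

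Take a maximal matching in the graph on the groups in which two groups are adjacent if a thick pair joins them. If the matching has size at least $n_i/(4\lambda)$, merge each matched pair of groups, discard the other groups, and start round $i+1$. The invariant holds, since from any label we can walk to the other half of its new group and then take $i$ more steps.

Otherwise, discard the matched groups and repeat. After this discard, the crossing links that were already links number $\cO(n_i)$, by~\eqref{eq:thin} and the maximality of the matching. Every other crossing link has an inner vertex carrying a discarded label, so it contains two former crossing links. Hence $\nu$ drops to at most $\nu/2+\cO(n_i)$.

Round $3\ell$ is never reached, so some round $i<3\ell$ performs $\lambda$ discards. At that moment at least $n_i/2$ groups remain, and $n_i=\Omega(M/\lambda^{3\ell})$. Therefore $\nu\le\sigma M/2^\lambda+\cO(n_i)=\cO(n_i)$. Let $\cA$ contain one label from each remaining group. Let $W$ consist of the ends of the crossing links and the vertices that are special for a label of $\cA$. At most $\delta|W|+\beta|\cA|$ edges join $W$ to $\bigcup\cA$. A component of $F-W$ adjacent to two members of $\cA$ would contain a crossing link, which is impossible.
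\end{proof}

A solution $D$ is \emph{$s$-bounded} if each of its vertices has at most $s$ neighbors on each $T$-path. A \emph{$q$-set} is a union of at most $q$ vertices of $D$ and at most $q$ $T$-paths. We can apply (T3) to $q$-sets by adding $D$ to the forest $T$ as isolated vertices.

\begin{lemma}\label{lem:anti}
For every $q$ there is $C$ such that, if $D$ is $s$-bounded with $s\ge1$, then any $N$ pairwise disjoint $q$-sets include at least $N/(\log 4Ns)^C$ pairwise anticomplete ones.
\end{lemma}
\begin{proof}
Since $T$ is a forest, $\cO(N)$ pairs of sets are joined by an edge of $T$. Also, $\cO(N)$ pairs are joined by an edge oriented out of $D$. Keep a constant fraction of the sets containing no such pair, all with the same numbers of $D$-vertices and of $T$-paths. Every remaining edge between two sets joins a $D$-vertex to a $T$-path.

Fix $a,a'\le q$. Let $u_i$ be the $a$-th $D$-vertex and $Q_i$ the $a'$-th $T$-path of the $i$-th set. Apply Lemma~\ref{lem:sep} to the labels $\{u_i\}$ and $F=\bigcup Q_i$, with $\sigma=4Ns$, and keep the sets whose label is in $\cA$. Their paths $Q_j$ are cut by $W$ into $\cO(|\cA|)$ pieces, so only $\cO(|\cA|)$ of the pairs $(u_i,Q_j)$ are adjacent. Keep a constant fraction of the sets with no such adjacency for $i\ne j$. Repeating this for all $(a,a')$ proves the lemma.
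\end{proof}

\subsection{The structure around a minimum solution}

\begin{lemma}\label{lem:aug}
There is a constant $\kappa_0$ with the following property. Let $V(R)=F\uplus N$, where $F$ is a forest and each vertex of $N$ has at most one neighbor in each tree of $F$. If no induced forest of $R$ has more than $|F|+x$ vertices, then $|N|\le(x+2)^{\kappa_0}$.
\end{lemma}
\begin{proof}
We may assume that $N$ is large and, by degeneracy, independent. Let $N'\subseteq N$. A tree $\tau$ of $F$ is \emph{full} for $N'$ if it is adjacent to every vertex of $N'$; then $\tau\cup N'$ is a tree in which the vertices of $N'$ are leaves. It is \emph{star-like} for $N'$ if, in addition, some \emph{center} $v\in\tau$ has a fan to all of $N'$ inside $\tau\cup N'$. Both properties pass to subsets of $N'$. We need two facts.

(i) \emph{There is a constant $a$ such that no $a$ trees are star-like for the same $a$ vertices.} Otherwise, for large $a$, Ramsey's theorem gives either a $K_{t,t}$, or many centers and equally many vertices of $N'$ with no edge between them. In the second case the interiors of the fan paths contradict Lemma~\ref{lem:minor}(b).

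(ii) \emph{There is $C$ such that, if two trees are full for $N'$ and $|N'|\ge\mu^C$ with $\mu\ge2$, then one of them is star-like for $\mu$ vertices of $N'$.} Suppose not. Then, for either tree $\tau$ and any $v\in\tau$, the components of $(\tau\cup N')-v$ divide $N'$ into fewer than $\mu$ classes. Pick vertices one at a time from a pool, initially $N'$, and consider the subtree connecting the picked vertices in each of the two trees. Each pick creates at most one new vertex $v$ of degree three in each subtree. When it does, restrict the pool to its largest class for $v$. The degree of $v$ then never exceeds four. We can make at least $\lfloor C/3\rfloor$ picks, so we obtain two trees of maximum degree four with many common leaves. Choose a path of the first tree with many branch vertices, and keep one leaf branching off at each. Do the same in the second tree with the kept leaves. The Erd\H{o}s--Szekeres theorem now gives a long induced subdivided ladder, a contradiction for large $C$.

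By (i) and $a$ applications of (ii), a sufficiently large set has at most $a$ full trees. Start with $N'=N$. While some tree that is not full is adjacent to at least $\sqrt{|N'|}$ vertices of $N'$, restrict $N'$ to those vertices. This stops after at most $a$ steps. By Lemma~\ref{lem:minor}(b), we can then keep $\Omega(\sqrt{|N'|})$ vertices, no two of which are adjacent to the same non-full tree. At most $a$ applications of (ii) leave a set $N''$ of size $|N|^{\Omega(1)}$ for which all full trees but at most one are star-like. Deleting their centers from $F$ and adding $N''$ gives an induced forest. Hence $|N''|\le x+a$.
\end{proof}

Let $D$ be a solution. A \emph{private cycle} of $p\in D$ is a cycle meeting $D$ only in $p$. For $Z\subseteq V(R)$, let $\lost(Z)$ be the set of vertices of $D\setminus Z$ with no private cycle avoiding $Z$, and let $Z^+=Z\cup\lost(Z)$. In $R-Z^+$, every remaining vertex of $D$ has a private cycle. We call $D$ \emph{$\kappa$-tight} if $|\lost(Z)|\le(|Z|+2)^\kappa$ for all $Z$. Applying Lemma~\ref{lem:aug} to the subgraph induced by $F=T\setminus Z$ and $N=\lost(Z)$ shows that
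\begin{equation}\label{eq:tight}
\text{every solution of slack at most $1$ is $2\kappa_0$-tight.}
\end{equation}
An induced path, or a cycle, is \emph{short} if it has at most $4\ell$ vertices of $D$. Short paths and cycles are $(4\ell+1)$-sets.

\begin{lemma}\label{lem:short}
If every vertex of $D$ has a private cycle, then any two vertices in the same component of $R$ are joined by a short path.
\end{lemma}
\begin{proof}
Let $P$ be an induced path from $u$ to $v$ with as few vertices of $D$ as possible. Call these $p_1,p_2,\dots$ in order, and suppose that there are at least $4\ell$. Let $\phi(w)$ be the least number of vertices of $D$ on a path from $u$ to $w$. Then $\phi(p_j)=j$, and $\phi$ is nondecreasing along $P$. It changes by at most one along an edge, and it is constant on each tree of $T$. So on a private cycle $C_j$ of $p_j$ and on its neighbors, $\phi$ takes values in $[j-2,j+1]$. Choosing a component of $C_j-P$ for each $j=4,8,\dots,4\ell$ gives an $\ell$-chain.
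\end{proof}

\begin{lemma}\label{lem:path}
For every $\kappa$ there is $C$ such that the following holds. If $D$ is $\kappa$-tight and $s$-bounded with $s\ge4$, and $P$ is a $T$-path, then some set of at most $(\log s)^C$ vertices meets every cycle that meets $P$.
\end{lemma}
\begin{proof}
Suppose that $Z$ meets every short cycle that meets $P$. Then $Z^+$ meets every cycle that meets $P$. Indeed, suppose that a cycle of $R-Z^+$ contains $v\in P$. No private cycle in $R-Z^+$ contains $v$, since private cycles are short. So Lemma~\ref{lem:short} applies to $R-Z^+-v$ and joins two neighbors of $v$ by a short path. This gives a short cycle through $v$ avoiding $Z$, a contradiction.

By (T3) and tightness, it now suffices to rule out $N=\lceil(\log s)^{C'}\rceil$ disjoint short cycles meeting $P$, for a large constant $C'$. From each such cycle take one component of its part outside $P$, and call it an \emph{ear}. Two edges of the cycle join the ear to $P$. Their ends on $P$, which may coincide, are its \emph{anchors}. Different ears have disjoint sets of anchors.

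Use Lemma~\ref{lem:anti} to keep pairwise anticomplete ears. Each $T$-path of an ear has at most one edge to $P$. So an ear has $\cO(s)$ edges to $P$, of which $\cO(1)$ are oriented towards $P$. Apply Lemma~\ref{lem:sep} with the ears as labels and $F=P$. Call the vertices of $W$ and the components of $P-W$ \emph{cells}. At least half of the ears in $\cA$ are adjacent to at most $r$ cells, for a constant $r$ independent of $C'$. We keep these ears. By the choice of $C'$, their number exceeds any prescribed constant. Each cell contains anchors of at most one of them.

We claim that for all $r,j$ there is $n$ with the following property. Suppose that $n$ ears each have an anchor in a subpath $Q$, and that the neighbors of each in $Q$ lie in at most $r$ cells. Then some subpath of $Q$ contains anchors of $j$ of these ears whose spans on that subpath are pairwise disjoint. We use induction on $r$, the case $r=0$ being vacuous. If no $j$ spans on $Q$ are pairwise disjoint, then at least $n/j$ of them contain a common vertex $v$. Delete the cell of $v$ from $Q$. One side contains anchors of at least $(n/j-1)/2$ of these ears, and the neighbors of each on that side lie in at most $r-1$ cells. This proves the claim.

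The claim gives a subpath $Q_1$ and many ears with disjoint spans on $Q_1$. Fewer than $\ell$ of them have two edges to $Q_1$. Each of the others has exactly one edge to $Q_1$, and hence has an anchor outside $Q_1$. Apply the claim again, on one component of $P-Q_1$, to get a subpath $Q_2$. By the Erd\H{o}s--Szekeres theorem, there are ears $E_0,\dots,E_{3\ell}$ whose disjoint spans appear in this order, up to reversal, on both $Q_1$ and $Q_2$. For $1\le j\le\ell$, take the union of $E_{3j-2}$, $E_{3j-1}$ and the shortest subpath of $Q_2$ containing both their spans. These sets form an $\ell$-chain with $Q_1$, a contradiction.
\end{proof}

\begin{definition}
A vertex $v\in D$ is \emph{$(K,s)$-light} if there is a set $W_v\subseteq T$ of at most $K$ vertices such that $v$ has at most $s$ neighbors on each path of $T-W_v$.
\end{definition}
Lightness can be tested in polynomial time, by the case $q=1$ of (T3). If all vertices of $D$ are $(K,s)$-light, then $D$ is $(K+1)(s+1)$-bounded. In the next lemma it matters that $L$ does not depend on $K$.

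\begin{lemma}\label{lem:hubs}
For all $\kappa,s$ there are $L,C$ such that the following holds. If $D$ is $\kappa$-tight and all its vertices are $(K,s)$-light, then among any $L$ vertices of $R$ there are two that can be separated by deleting at most $(K+2)^C$ other vertices.
\end{lemma}
\begin{proof}
Take an independent subset $U$ of size $\Omega(L)$, and let $Z_0=U\cup\bigcup_{u\in U\cap D}W_u$. A \emph{connector} for a pair of vertices of $U$ is a short path of $R-Z_0$ adjacent to both. Each vertex of $U$ has $\cO(s+1)$ neighbors on any connector. A \emph{system} is a union of connectors, one for each pair. It is a $q$-set with $q=\cO(L^2)$.

Suppose that there are $N=C'(K+2)$ disjoint systems, where $C'$ is large in terms of $L$ and $s$. By Lemma~\ref{lem:anti}, $L^2$ of them are pairwise anticomplete. So we can choose pairwise anticomplete connectors, one for each pair. Apply Lemma~\ref{lem:sep} to their union, with the vertices of $U$ as labels, $\beta=\delta$ and $\sigma=\cO((s+1)L^2)$. The set $W$ must meet $\binom{|\cA|}{2}$ disjoint connectors, so $|\cA|$ is bounded independently of $L$. This contradicts $|\cA|\ge|U|/(\log\sigma)^{\cO(1)}$ when $L$ is large.

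By (T3), there is therefore a set $Z\supseteq Z_0$ of size $\cO(K+1)$ that meets every system. It meets every connector of some pair $u,u'$. By Lemma~\ref{lem:short}, no component of $R-Z^+$ is adjacent to both. So $Z^+\setminus\{u,u'\}$ separates them.
\end{proof}

We now compare two solutions. Let $D$ and $D'$ be disjoint solutions, with $D$ $\kappa$-tight and $T=R-D$. Suppose that each $T$-path has at most $r$ vertices of $D'$. A vertex of $D$ lies in the forest $R-D'$, so it has at most $2r+1$ neighbors on each $T$-path. By Lemma~\ref{lem:path}, the cycles meeting a given $T$-path $P$ can be met by $h_\kappa(r)=\lceil(\log(2r+4))^C\rceil$ vertices. In $D'$ we may replace the vertices on $P$ by these, and we may do so for several paths at once. Thus, for pairwise disjoint $T$-paths $P_1,\dots,P_m$,
\begin{equation}\label{eq:exch}
\sum_{i=1}^m\bigl(|P_i\cap D'|-h_\kappa(r)\bigr)\ \le\ \text{slack of }D'.
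\end{equation}
Any two solutions can be made disjoint by deleting $D\cap D'$ from $R$. This preserves $T$ and tightness, and does not increase the slacks.

\begin{lemma}\label{lem:algo}
There is a constant $s_0\ge1$ such that, if $D$ has slack at most $1$, then every vertex of $D$ that is not $(0,s_0)$-light belongs to every minimum solution. Moreover, in polynomial time we can find a minimum solution of $R$ and decide whether a given multiset is blocking.
\end{lemma}
\begin{proof}
Let $D'$ be a minimum solution, and let $r$ be the largest number of its vertices on a $T$-path. By~\eqref{eq:tight} and~\eqref{eq:exch}, $r\le h_{2\kappa_0}(r)$, so $r$ is bounded. Every vertex of $D\setminus D'$ is $(0,2r+1)$-light. This proves the first statement.

For the second we use iterative compression~\cite{RSV}: adding the vertices of $R$ one at a time, we may assume that a solution $D$ of slack at most $1$ is known. Delete the vertices of $D$ that are not $(0,s_0)$-light, as all minimum solutions contain them. By Lemma~\ref{lem:hubs} and (T4), the remaining graph has bounded treewidth. Finding a smallest solution, or a smallest solution separating a given multiset, is a monadic second-order optimization problem. Both are therefore solvable in polynomial time on this graph~\cite{ALS}.
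\end{proof}

\subsection{Finding many loosely attached pieces}

As the forests with pendant triangles show, deleting few vertices need not create many components. We therefore also allow the removal of an arbitrarily large forest whose vertices lie on no cycle. It plays a role similar to the trees of bridges in~\cite{BJS}.

\begin{definition}
A \emph{$z$-split} of a graph $H$ is a triple $(Z,S,\cB)$ such that
\begin{itemize}
\item[$\bullet$] $Z\subseteq V(H)$ and $|Z|\le z$,
\item[$\bullet$] $S\subseteq V(H)\setminus Z$ has at most $z$ components and meets no cycle of $H-Z$,
\item[$\bullet$] $\cB$ is a set of components of $H-Z-S$, each joined to $S$ by at most one edge, and
\item[$\bullet$] each $v\in S$ is adjacent to at most $z$ components of $H-Z-v$ that contain a member of $\cB$.
\end{itemize}
\end{definition}

We write $f^{(j)}$ for the $j$-fold iterate of a function $f$.

\begin{lemma}\label{lem:split}
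For every $s$ there is $C$ such that the following holds. Let $D$ be a minimum solution of $R$ whose vertices are all $(K,s)$-light. Let $A$ be a set of vertices, each of which belongs to $D$ or has degree one. Let $f:\mathbb N\to\mathbb N$ be nondecreasing with $f(z)\ge z^2+K+2$. If $|A|\ge f^{(C)}(0)$, then for some $z$ there is a $z$-split of $R$ with $|\cB|>f(z)$ in which every member of $\cB$ meets $A$. If $f$ is a polynomial of bounded degree, the split can be found in polynomial time.
\end{lemma}
\begin{proof}
\emph{Removing the large fans.} Let $L$ and $m=(K+2)^{\cO(1)}$ be the two bounds of Lemma~\ref{lem:hubs}. Put $m_L=2m+1$ and $m_j=f^{(C')}(m_{j+1})$ for $j<L$, where $C'$ is a large constant. Choose $C$ so that $|A|\ge m_0$. Start with $U=\emptyset$. While some $v\notin U$ has a fan of size $m_{|U|+1}$ to $A$, replace $A$ by the set of ends of this fan and add $v$ to $U$. We never reach $|U|=L$, because two vertices with fans to the same $2m+1$ vertices cannot be separated by $m$ others.

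When the process stops, let $\mu=m_{|U|+1}$, so that $|A|\ge f^{(C')}(\mu)$. By Menger's theorem, each $v\notin U$ is separated from $A\setminus\{v\}$ by a set $Z_v$ with $v\notin Z_v$ and $|Z_v|<\mu$. Call a number, or a set of that size, \emph{small} if it is at most $f^{(\cO(1))}(\mu)$, with a constant independent of $C'$. Any fixed polynomial in $K$ and small numbers is small, and so is the image of a small number under $f$.

\medskip\noindent\emph{Narrowing.} Let $Z\supseteq U$ be small. Let $S\subseteq V(R)\setminus Z$ have a small number of components, meet no cycle of $R-Z$, and contain no vertex of degree one in $R$. Let $z$ be the maximum of $\mu$, $|Z|$ and the number of components of $S$. The vertices of $A$ in $Z\cup S$ belong to $Z^+$, which is small. Contracting the components of $S$ and of $R-Z-S$ turns $R-Z$ into a forest. So at most $z$ components of $R-Z-S$ have two or more edges to $S$. The other components that meet $A$ form the family $\cB$ of a $z$-split, since no vertex of $S$ has a fan of size $\mu$ to $A$.

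If $|\cB|>f(z)$, we are done. Otherwise, for any $A'\subseteq A$, some component of $R-Z-S$ contains at least $(|A'|-|Z^+|)/(f(z)+z)$ vertices of $A'$. When $A'$ is the part of $A$ in a current subgraph, we call passing to this component \emph{narrowing by $(Z,S)$}. We will narrow $\cO(\ell)$ times, so for large $C'$ every component obtained contains at least two vertices of $A$. Assuming that no narrowing produces the desired split, we construct an $\ell$-chain.

\medskip\noindent\emph{Growing a chain.} We maintain a small set $Z_i\supseteq U$, a current component $R_i$ of $R-Z_i$, and a vertex $e_i\in Z_i\setminus U$ adjacent to $R_i$. To start, narrow by $(U,\emptyset)$, pick a vertex $e_1$ of the resulting component, and narrow by $(Z_1,\emptyset)$ with $Z_1=U\cup\{e_1\}$.

In step $i$ we first find a vertex $h$ on a cycle of $R_i\cup\{e_i\}$, and a current subgraph $R'\subseteq R_i$, such that every path of $R_i\cup\{e_i\}$ from $e_i$ to $R'$ contains $h$.
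\begin{itemize}
\item[$\bullet$] If $e_i$ has two neighbors in $R_i$, take $h=e_i$ and $R'=R_i$.
\item[$\bullet$] If $e_i$ has a unique neighbor $e'$ in $R_i$, and $e'$ lies on a cycle of $R_i$, take $h=e'$ and $R'=R_i$.
\item[$\bullet$] Otherwise, consider the vertices of $R_i$ that lie on no cycle of $R_i$ and have degree at least two in $R$. Let $S$ be their component containing $e'$. Narrow by $(Z_i,S)$ to get $R'$. Exactly one edge joins $R'$ to $S$, and its end $h$ in $R'$ lies on a cycle of $R_i$.
\end{itemize}

Two neighbors of $h$ lie in one component of $R_i-h$. Take a path between them in that component, cut it at the vertices of $\lost(Z_i\cup\{h\})$, and replace each piece by a short path using Lemma~\ref{lem:short}. This gives a cycle $C_i\subseteq R_i\cup\{e_i\}$ through $h$ with a small number of vertices of $D$. The rest of $C_i$ consists of a small number of $T$-paths. By Lemma~\ref{lem:path}, there is a small set $Z'\supseteq Z_i\cup\{h\}\cup(C_i\cap D)$ that meets every cycle meeting $C_i$.

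Narrow by $(Z',C_i\setminus Z')$ to get $R''\subseteq R'\setminus\{h\}$. It has at most one neighbor in each component of $C_i\setminus Z'$, so its neighborhood $N(R'')$ is small. Let
\[
Z_{i+1}=U\cup N(R'')\cup\bigcup_{v\in C_i\cap N(R'')}Z_v,
\]
and narrow by $(Z_{i+1},\emptyset)$ to get $R_{i+1}\subseteq R''$. As $R_{i+1}$ is connected, meets $A$ and avoids these sets $Z_v$, it is anticomplete to $C_i$. Let $Q_i$ be a shortest path of $R_i\cup\{e_i\}$ from $e_i$ to a vertex $e_{i+1}$ adjacent to $R_{i+1}$. It contains $h$. Since $h$ is not adjacent to $R_{i+1}$, we have $e_{i+1}\ne e_i$. This ends step $i$.

The concatenation $P$ of $Q_1,\dots,Q_{2\ell}$ is an induced path. Its vertices before $e_i$ have no neighbor in $R_i$, and its vertices after $e_{i+1}$ lie in $R_{i+1}$. Let $E_i$ be a component of $C_i-P$. It has two edges to $P$, lies in $R_i$, and is anticomplete to $R_{i+1}$. So its span is contained in $Q_i$, and the sets $E_i$ with $i$ odd form an $\ell$-chain. This contradiction shows that some narrowing produces the split.

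All steps run in polynomial time. We find fans and the sets $Z_v$ by flows, the cycle $C_i$ by minimizing the number of vertices of $D$ on a path, and the set $Z'$ by (T5).
\end{proof}

\begin{lemma}\label{lem:good}
Let $G$ be any graph, let $X\subseteq V(G)$ with $|X|\le x$, and let $(\emptyset,S,\cB)$ be an $x$-split of $G-X$. Let $D$ be a solution of $G$ with $|D|\le\fvs(G-X)+x$. Call $B\in\cB$ \emph{good} if $|D\cap B|=\fvs(B)$ and each component of $B-D$ is joined to $(X\setminus D)\cup S$ by at most one edge. Then all but at most $(x+1)^3$ members of $\cB$ are good.
\end{lemma}
\begin{proof}
The value $\fvs(G-X)$ is the sum of $\fvs$ over the components of $G-X-S$. Hence $|D\cap S|\le x$, and at most $x$ members $B$ have $|D\cap B|>\fvs(B)$. As $G-D$ is a forest, at most $x$ members $B$ have a component of $B-D$ with two edges to $X\setminus D$.

Every other member $B$ that is not good has a component of $B-D$ adjacent both to $X\setminus D$ and to the unique neighbor $v_B$ of $B$ in $S$. By the last condition on splits, at most $x^2$ members have $v_B\in D$. By the same condition, at most $x+x^2$ components of $S-D$ contain some $v_B$, since each is a component of $S$ or is adjacent to $D\cap S$. Each such component accounts for at most $x$ of these members, because two that reach the same vertex of $X\setminus D$ would close a cycle. The total is at most $x^3+2x^2+2x$.
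\end{proof}

\begin{lemma}\label{lem:block}
There is a constant $d$ such that every minimal blocking set of a graph in $\Gtl$ has size at most $d$.
\end{lemma}
\begin{proof}
Let $Y$ be a minimal blocking set of $R$. Vertices lying in every minimum solution do not occur in $Y$, and we may delete them. So by Lemma~\ref{lem:algo} we may assume that $R$ has a minimum solution whose vertices are all $(0,s_0)$-light. Obtain $R'$ by attaching a new leaf to each element of $Y$, with multiplicity, and let $A$ be the set of these leaves. Then $R'\in\Gtl$, and the solution remains minimum and light. Obtain $G$ from $R'$ by adding a vertex $w$ adjacent to all of $A$. A solution of $R$ separates $Y$ if and only if it is a solution of $G$.

Let $f(z)=2^z((z+2)^3+2)$. If $|Y|$ exceeds a constant, Lemma~\ref{lem:split} gives a $z$-split $(Z,S,\cB)$ of $R'$ with $|\cB|>f(z)$. Choose $y_B\in A\cap B$ for each $B\in\cB$. Since $Y$ is minimal, some minimum solution $D_B$ of $R$ is a solution of $G-y_B$. More than $(z+2)^3+2$ members $B$ have the same set $D_B\cap Z$. Fix one of them, $B'$, and apply Lemma~\ref{lem:good} with $X=Z\cup\{w\}$, $x=z+1$ and $D=D_{B'}\cup\{y_{B'}\}$. Another of these members, $B$, is good.

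The set $(D_B\setminus B)\cup(D\cap B)$ lies in $V(R)$ and has size at most $|D_B|$. It is a solution of $G$, because $G-B-D_B$ is a forest to which each component of $B-D$ attaches by at most one edge. So $Y$ is not blocking, a contradiction.
\end{proof}

\subsection{Deducing the kernel}

Lemma~\ref{lem:algo} identifies vertices that lie in every minimum solution. We need the analogue for solutions of slack $k$, still with a constant bound on the number of neighbors.

\begin{lemma}\label{lem:heavy}
There are constants $s_1,C_1$ such that the following holds for all $k\ge1$. If $D$ is a minimum solution of $R$, then every vertex of $D$ that is not $((k+1)^{C_1},s_1)$-light belongs to every solution of slack at most $k$.
\end{lemma}
\begin{proof}
\emph{Restoring tightness.} We first show that any solution of slack at most $k'$ becomes $2d$-tight after deleting at most $(2d+1)k'$ vertices from the graph. Let $T$ be its forest, fix a set $Z$, and put $F=T\setminus Z$. For every nonempty $N\subseteq\lost(Z)$, the graph $F\cup N$ has an induced forest larger than $F$. So $N$, taken twice, is blocking in $F\cup N$. By Lemma~\ref{lem:block}, deleting at most $d$ vertices of $N$ decreases the size of its largest induced forest. Repeating this from $N=\lost(Z)$ down to the empty set shows that $F\cup\lost(Z)$ has an induced forest of size at least $|F|+|\lost(Z)|/d$. Hence
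\[
|\lost(Z)|\le d(|Z|+k').
\]
Choose $Z_*$ maximizing $|\lost(Z)|-2d|Z|$. The maximum is nonnegative, so $|Z_*|\le k'$ and $|Z_*^+|\le(2d+1)k'$. In $R-Z_*^+$, the vertices lost for a set $Z$ are those of $\lost(Z_*\cup Z)\setminus\lost(Z_*)$. By maximality, there are at most $2d|Z|\le(|Z|+2)^{2d}$ of them.

\medskip\noindent\emph{Iterating the exchange.} Now let $D$ be minimum, let $T=R-D$, and let $D'$ have slack at most $k$. Delete $D\cap D'$. By~\eqref{eq:tight} and~\eqref{eq:exch}, the largest number $r_0$ of vertices of $D'$ on a $T$-path satisfies $r_0\le h_{2\kappa_0}(r_0)+k$. So $r_0=\cO(k)$.

Let $W_0=\emptyset$, and suppose that every path of $T-W_i$ has at most $r_i$ vertices of $D'$. In $R-W_i$, both solutions have slack at most $k_i=k+|W_i|$. Delete at most $(2d+1)k_i$ further vertices so that the rest of $D$ is $2d$-tight. The rest of $D'$ then has slack at most $(2d+2)k_i$. By~\eqref{eq:exch}, at most $(2d+2)k_i$ disjoint paths of the remaining forest have more than $r_{i+1}=h_{2d}(r_i)$ vertices of $D'$. By (T3), deleting that many vertices destroys all such paths. This defines $W_{i+1}$, with $k_{i+1}\le(4d+4)k_i$.

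We have $r_{i+1}\le r_i/2$ whenever $r_i$ exceeds a constant $r_*$. So after $\cO(\log(k+1))$ rounds we obtain a set $W$ of size $(k+1)^{\cO(1)}$ such that every path of $T-W$ has at most $r_*$ vertices of $D'$. Every vertex of $D\setminus D'$ has at most $s_1=2r_*+1$ neighbors on such a path.
\end{proof}

Let $(G,X,b)$ be an instance of $\FVS/\Gtl\md$, and let $R=G-X$. Put
\[
k=|X|+1,\qquad K=(k+1)^{C_1},\qquad f(z)=(z+k+K+2)^{d+3}.
\]
Let $p=f^{(C)}(0)$, where $C$ is the constant of Lemma~\ref{lem:split} for $s=s_1$. Since $C$ does not depend on $k$, the number $p$ is polynomial in $k$. Before each application of a rule, we compute a minimum solution $D$ of $R$ by Lemma~\ref{lem:algo}.

\medskip
\noindent\textbf{Reduction Rule 1:} If some $v\in D$ is not $(K,s_1)$-light, delete $v$ and decrease $b$ by one.

\medskip
\noindent\textbf{Reduction Rule 2:} If Rule 1 does not apply and $|D|\ge p$, apply Lemma~\ref{lem:split} with $A=D$ to find a $z$-split $(Z,S,\cB)$ of $R$ with $|\cB|>f(z)$. Let $X'=X\cup Z$ and $x=k+z$. For $B\in\cB$ and $J\subseteq X'$, let $Y_B(J)$ be the multiset of the ends in $B$ of the edges between $B$ and $J\cup S$. For each $J$ with $|J|\le d$, mark $(x+1)^3+1$ members $B$ such that $Y_B(J)$ is blocking in $B$, or all of them if there are fewer. Delete one unmarked member $B$ and decrease $b$ by $\fvs(B)$.

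\medskip
At most $(x+2)^{d+3}\le f(z)$ members are marked, so an unmarked member exists.

\begin{lemma}\label{lem:safe}
Rules 1 and 2 produce equivalent instances.
\end{lemma}
\begin{proof}
A minimum solution of $G$ has size at most $\fvs(R)+k$, so its part in $R$ has slack at most $k$. By Lemma~\ref{lem:heavy}, it contains the vertex deleted by Rule 1.

For Rule 2, clearly $\fvs(G)\ge\fvs(G-B)+\fvs(B)$. Conversely, let $D^*$ be a minimum solution of $G-B$. Suppose that $Y_B(X'\setminus D^*)$ is blocking in $B$. By Lemma~\ref{lem:block}, so is $Y_B(J)$ for some $J\subseteq X'\setminus D^*$ with $|J|\le d$. As $B$ is unmarked, there are $(x+1)^3+1$ other members $B'$ in which $Y_{B'}(J)$ is blocking. None of them is good for $D^*$. This contradicts Lemma~\ref{lem:good}, applied to $G-B$, $X'$ and $(\emptyset,S,\cB\setminus\{B\})$. Hence some minimum solution of $B$ separates $Y_B(X'\setminus D^*)$, and its union with $D^*$ is a solution of $G$.
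\end{proof}

\begin{theorem}\label{thm:kernel}
For all $t,\ell\ge2$ and every hereditary class $\cC\subseteq\Gtl$, the problem $\FVS/\cC\md$ admits a deterministic polynomial kernel.
\end{theorem}
\begin{proof}
Apply the two rules exhaustively. Each application takes polynomial time by Lemmas~\ref{lem:algo} and~\ref{lem:split}, and it deletes at least one vertex of $R$. In the end $\fvs(G)<p+k$. If $b<0$ or $b\ge p+k$, the answer is known. Otherwise apply (T6), subdivide any loops and parallel edges of the resulting graph, and take its whole vertex set as the modulator.
\end{proof}

\section{Excluding polynomial kernels for $\FVS/\cC\md$}\label{sec:neg}

The next reduction is the standard one from~\cite{HKP}; see~\cite{DJ,GGH} for versions for \FVS. We include it because we need it for arbitrary blocking multisets.

\begin{proposition}\label{prop:lb}
Let $\cC$ be closed under disjoint union, and suppose that some $H\in\cC$ has a minimal blocking set of size $q\ge2$. Then $\FVS/\cC\md$ has no compression of size $\cO(|X|^{q-\varepsilon})$ for any $\varepsilon>0$, unless \emph{$\text{NP}\subseteq\text{coNP}/\text{poly}$}.
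\end{proposition}
\begin{proof}
Let $y_1,\dots,y_q$ be the blocking set. Take a $q$-uniform hypergraph on a vertex set $X$ and a budget $b\le|X|$. Start with $X$ as an independent set. For each hyperedge $\{x_1,\dots,x_q\}$, add $b+q$ copies of $H$, and join $y_i$ to $x_i$ in each copy. The new budget is $b$ plus $\fvs(H)$ for each copy. The set $X$ is a modulator to $\cC$.

Given a hitting set of size at most $b$, delete it. In each copy, delete a minimum solution separating those $y_i$ for which $x_i$ remains. Each remaining tree of a copy has at most one edge to the rest of the graph, so no cycle remains.

Conversely, a solution within the budget has at most $b$ vertices in $X$, and it is minimum in all but at most $b$ copies. If it misses a hyperedge $e$, then $q$ copies each contain a remaining tree with two edges to $e$. These trees and the $q$ vertices of $e$ contain a cycle, which is impossible. The result follows from (T7).
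\end{proof}

A chain is \emph{reduced} if each $E_i$ is a single vertex, or an induced path joined to $P$ by exactly two edges, one at each end. Every chain can be made reduced by shrinking the sets $E_i$. We say that $E_i$ \emph{forms a diamond} if it is a single vertex whose neighbors on $P$ are exactly three consecutive vertices. In a \emph{diamond chain}, every $E_i$ forms a diamond.

\begin{lemma}\label{lem:obst}
Let $q\ge2$. Each of the following graphs has an induced subgraph with a minimal blocking set of size at least $q$: the clique $K_{q+1}$, the biclique $K_{q,q}$, and any reduced $q$-chain in which no $E_i$ forms a diamond.
\end{lemma}
\begin{proof}
In $K_{q+1}$ take $q$ vertices twice each, and in $K_{q,q}$ take the vertices of one side twice each. In both graphs $\fvs=q-1$, and any $q-1$ of the chosen vertices form a solution. So the multiset is blocking, and every blocking sub-multiset uses all $q$ vertices.

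Now consider a chain. Suppose that some $E_i=\{v\}$ has neighbors $a_1,\dots,a_r$ on $P$, in this order, with $r\ge3$. As $E_i$ does not form a diamond, we may assume by symmetry that $a_2$ and $a_r$ are not adjacent. Reroute $P$ through $a_1va_r$, and replace $E_i$ by the old subpath from the successor of $a_1$ to $a_2$. This set has exactly two edges to the new path, and the other sets are not affected. So we may assume that each $E_i$ has exactly two edges to $P$.

The graph induced by $P$ and the sets $E_i$ now has exactly $q$ cycles, and they are disjoint. Choose $e_i\in E_i$ and a neighbor $p_i$ of $E_i$ on $P$. Let $Y$ contain each $e_i$ twice and each end of $P$ once. The only minimum solution containing all the $e_i$ leaves $P$ intact, so $Y$ is blocking. Exchanging $e_i$ for $p_i$ in this solution separates the ends of $P$. Hence every blocking sub-multiset of $Y$ contains each $e_i$.
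\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\cC$ be a hereditary class closed under disjoint union. Suppose that $\cC$ is closed under edge deletion, or is closed under edge contraction, or does not contain arbitrarily long diamond chains. Assuming \emph{$\text{NP}\not\subseteq\text{coNP}/\text{poly}$}, the following are equivalent.
\begin{enumerate}
\item $\FVS/\cC\md$ admits a polynomial kernel.
\item The minimal blocking sets of the graphs in $\cC$ have bounded size.
\item There are $t$ and $\ell$ such that no graph in $\cC$ contains a $K_{t,t}$ subgraph or an $\ell$-chain.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:lb} shows that 1 implies 2, and Theorem~\ref{thm:kernel} shows that 3 implies 1. Assume 2. By Lemma~\ref{lem:obst} and Ramsey's theorem, $\cC$ excludes some $K_{t,t}$ as a subgraph. By the same lemma, in a reduced chain of a graph in $\cC$, all but a bounded number of the sets $E_i$ form diamonds. It remains to bound the length of diamond chains. Under the third hypothesis this is given. Under the first, delete one edge between each $E_i$ and $P$. Under the second, contract one edge in each span. Either operation turns a diamond chain into a reduced chain of the same length in $\cC$ in which no set forms a diamond, so the length is bounded.
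\end{proof}

The complexity assumption is used only to show that 1 implies 2. In particular, 2 and 3 are equivalent unconditionally, by the proof above and Lemma~\ref{lem:block}.

\section{Concluding remarks and further research}

Outside minor-closed classes, the existence of a polynomial kernel for \FVS\ is governed neither by the elimination distance to a forest nor by treewidth. In the classes covered by Theorem~\ref{thm:main}, the only obstructions are large bicliques and long chains.

We have not classified all hereditary classes. In a diamond chain, every minimum solution deletes one of the two twins of each diamond and leaves the ends of the path connected, so the argument of Lemma~\ref{lem:obst} breaks down. Our kernel does not cover these graphs either. We leave open whether items 1 and 2 of Theorem~\ref{thm:main} are equivalent for every hereditary class closed under disjoint union.

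We made no attempt to optimize the degree of the kernel. By Proposition~\ref{prop:lb} and Lemma~\ref{lem:obst} it cannot be bounded independently of $t$ and $\ell$, but our upper bound is far larger than the resulting lower bound. We also assumed that the modulator is part of the input. A polynomial-time algorithm finding a modulator to $\Gtl$ of size polynomial in the optimum would remove this assumption. Finally, it would be interesting to find analogues of Theorem~\ref{thm:main} for the other minor-hitting problems of~\cite{BBS}, and for \textsc{Odd Cycle Transversal}, which was also proposed in~\cite{BS}.

\end{document}
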